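# A short proof of optimal regularity for the Gauss curvature flow with a shrinking obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** K.-A. Lee and T. Lee proved that the flow by any positive power of the Gauss curvature outside a shrinking obstacle has a unique global solution, which is $C^{1,1}$, is uniformly convex, and coincides with the obstacle after a finite time. We give a short proof under weaker hypotheses. It uses no penalization and no parabolic regularity theory, and it never differentiates the equation. Both the speed bound and the curvature bound come from one inequality for the tangent planes of $r\mapsto(\det r)^{-\alpha}$.

## 1. Introduction

Fix $n\ge1$ and $\alpha>0$, and put $m=1+n\alpha$. For a function $u$ on $\mathbb S^n$ let $r[u]=\nabla^2u+uI$. If $u$ is the support function of a convex hypersurface, the eigenvalues of $r[u]$ are its principal radii of curvature. For symmetric matrices $r$ set
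$$F(r)=(\det r)^{-\alpha}\ \text{ if } r>0,\qquad F(r)=+\infty\ \text{ otherwise}.$$
This function is convex, nonincreasing and lower semicontinuous. Let $u(\cdot,t)$ and $\varphi(\cdot,t)$ be the support functions of a hypersurface $\Sigma_t$ and an obstacle $\Phi_t$. The $\alpha$-Gauss curvature flow with obstacle is the problem
$$\min\{u_t+F(r[u]),\ u-\varphi\}=0,\qquad u(\cdot,0)=u_0, \tag{1}$$
understood in the viscosity sense.

### Previous results

Without an obstacle, convex hypersurfaces contract to a point (Tso [9], Chow [4]). Lee and Lee treated stationary obstacles for $n=2$ and $0<\alpha\le1$ in [7].

For moving obstacles, the best result and the only proof I know are those of [8, Theorem 1.1]. There $\Sigma_0$ is smooth and strictly convex, and strictly encloses a *shrinking obstacle*. This is a strictly convex family with $\varphi\in C^{3,1}$ such that:

1. $\varphi_t<0$;
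2. $\varphi_{tt}\ge0$;
3. the limit body has an interior point;
4. the principal curvatures are bounded and nondecreasing in time.

They also assume that the initial speed of the obstacle is less than $\min K^\alpha$ on both $\Sigma_0$ and $\Phi_0$. They conclude that (1) has a unique global solution, that it has the optimal regularity $C^{1,1}$, that its principal curvatures are bounded away from $0$ and $\infty$, and that $\Sigma_t=\Phi_t$ after a finite time. Here $C^{1,1}$ has its parabolic meaning: $\nabla^2u$ and $u_t$ are bounded.

### The result

**Theorem.** *Let $u_0\in C^2(\mathbb S^n)$ and $\varphi\in C^2(\mathbb S^n\times[0,\infty))$ satisfy*
$$r[u_0]>0,\qquad r[\varphi]>0,\qquad \varphi_t<0,\qquad 0<\varphi\le u_0,$$
*and put $M=\max u_0$.*

**(a)** *Problem (1) has a unique viscosity solution $u$ on $\mathbb S^n\times[0,\infty)$. Each $u(\cdot,t)$ is a support function of class $C^{1,1}$. For each $T<\infty$ there are $L,\lambda,\Lambda>0$ such that, for $0\le s\le t<T$,*
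$$0\le u(\cdot,s)-u(\cdot,t)\le L(t-s),\qquad \lambda I\le r[u(\cdot,t)]\le\Lambda I\ \text{ a.e. on }\mathbb S^n. \tag{2}$$

**(b)** *Suppose also that $\varphi_{tt}\ge0$ and $c_0I\le r[\varphi]\le R_0I$ for positive constants $c_0,R_0$. Then*
$$u=\varphi\quad\text{for}\quad t\ge T^*:=M(M+R_0)^{n\alpha},$$
*and (2) holds with constants independent of $T$.*

**(c)** *The regularity is optimal: $u_t$ can be discontinuous, even for concentric spheres.*

By (2), $\Sigma_t$ is a $C^{1,1}$ hypersurface with principal curvatures in $[1/\Lambda,1/\lambda]$. A shrinking obstacle satisfies all our hypotheses once the origin is placed inside its limit body; condition 4 supplies $c_0$ and $R_0$. So the theorem contains [8, Theorem 1.1]. The separate result of [8] on the free boundary is not considered here.

### What is new

The proof in [8] first solves a penalized equation. It derives evolution equations for $u$, $K^\alpha$ and the second fundamental form. It then proves four maximum principle estimates, the hardest for the largest radius multiplied by an exponential of the penalty. Finally it continues the approximate solutions by parabolic regularity theory and passes to the limit.

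We replace all of this by one observation. There is a convex function $G$, equal to $F$ outside a compact set of positive matrices, such that the solution satisfies $u_t+G(r[u])\le0$ *everywhere, including the contact set*. This inequality is preserved by Minkowski averages. It follows that two explicit envelopes of the largest subsolution of (1) are again subsolutions. They must therefore equal it, and these two equalities give (2).

The proof also gives more. It needs neither the smallness conditions on the obstacle's speed nor the monotonicity of its curvatures. All constants are explicit. If $\sigma$ is a lower bound for the obstacle's speed, then $\Lambda=O(\sigma^{-1/\alpha})$ as $\sigma\to0$, whereas the proof of [8, Lemma 6.3] produces a factor $e^{C/\sigma}$.

Several underlying ideas are classical. Perron's method for viscosity solutions is due to Ishii [6]. Bedford and Taylor [3] bounded second differences by averaging over symmetries. Alvarez, Lasry and Lions [1] proved convexity by showing that an envelope inherits a differential inequality. The small inner ball below is modelled on Tso's speed estimate [9].

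## 2. Viscosity solutions and uniqueness

We extend functions on $\mathbb S^n$ to $\mathbb R^{n+1}$ by homogeneity of degree one, and write $D$ for Euclidean derivatives. For $\zeta\in C^2$ and $|z|=1$, the Hessian $D^2\zeta(z)$ annihilates $z$ and equals $r[\zeta]$ on $z^\perp$. Support functions are exactly the functions with convex extension. A support function with values in $[0,M]$ on $\mathbb S^n$ is $M$-Lipschitz.

If a $C^2$ function $\eta$ touches $u$ locally from above at a point $P=(z,t)$ with $t>0$, we call
$$(S,r)=(-\eta_t,\ r[\eta])(P)$$
an *upper jet* of $u$ at $P$. The matrix $r$ may be written in any orthonormal basis. *Lower jets* are defined by touching from below.

- A *subsolution* is an upper semicontinuous (usc) function $u$ whose upper jets satisfy $S\ge F(r)$ wherever $u>\varphi$.
- A *supersolution* is a continuous function $v\ge\varphi$ whose lower jets satisfy $S\le F(r)$.
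- A *solution* is both.

This is [8, Definition 2.3], with the usual convention $F=+\infty$ off the positive cone.

We quote two general facts from [5]. Neither involves an equation.

**Suprema** ([5, Proposition 4.3 and the proof of Lemma 4.2]). *Let $u$ be the usc envelope of the supremum of a family of usc functions with a common upper bound. Every upper jet of $u$ at $P$ is a limit of upper jets of members $v_j$ at points $P_j\to P$ with $v_j(P_j)\to u(P)$.*

**Theorem on sums** ([5, Theorem 3.2]). *Let $f,g$ be usc on open subsets of Euclidean space, let $\Psi\in C^2$, and let $f(x)+g(y)-\Psi(x,y)$ have a local maximum at $(\hat x,\hat y)$. For each $\varepsilon>0$ there are symmetric matrices $X,Y$ with $\operatorname{diag}(X,Y)\le D^2\Psi(\hat x,\hat y)+\varepsilon I$ and the following property. The quadruple $(\hat x,f(\hat x),D_x\Psi,X)$ is a limit of quadruples $(x,\eta(x),D\eta(x),D^2\eta(x))$ with $\eta$ touching $f$ from above at $x$. The same holds for $(\hat y,g(\hat y),D_y\Psi,Y)$ and $g$.*

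We use the second fact in the following form. See [2] for general manifolds.

**Lemma 1.** *Let $f,g$ be usc and let $(S,r)$ be an upper jet of $f+g$ at $P$. For each $\varepsilon>0$ there are upper jets $(S_1,r_1)$ of $f$ and $(S_2,r_2)$ of $g$, at points within $\varepsilon$ of $P$, such that*
$$S_1+S_2\le S+\varepsilon,\qquad r_1+r_2\le r+\varepsilon I.$$

*Proof.* Subtract the test function and $|\cdot-P|^4$ from $f$. We may then assume that $(S,r)=(0,0)$ and that $f+g$ has a strict local maximum $0$ at $P$. Maximize
$$f(x,s)+g(y,t)-\Psi,\qquad \Psi=j\big(|x-y|^2+(s-t)^2\big),$$
over a small compact neighbourhood of $(P,P)$. As $j\to\infty$, the maximizers $(x_j,s_j)$ and $(y_j,t_j)$ tend to $P$, and $c_j=f(x_j,s_j)+g(y_j,t_j)\to0$.

Let $Q$ be the rotation taking $x_j$ to $y_j$ that fixes the orthogonal complement of their span. Use normal coordinates at $x_j$, with frames converging to the frame chosen at $P$, and use their image under $Q$ at $y_j$. The function $|x-Qx|$ on $\mathbb S^n$ is maximal at $x_j$. Hence in these coordinates $D^2\Psi\le0$ on spatial vectors of the form $(\xi,\xi)$.

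The theorem on sums now gives limits of upper jets with $S_1+S_2=-\Psi_s-\Psi_t=0$ and $r_1+r_2\le(c_j+\varepsilon/2)I$. Take $j$ large, and take jets close to these limits. ∎

**Lemma 2 (comparison).** *Let $u$ be a continuous subsolution and $v$ a supersolution on $\mathbb S^n\times[0,T)$, where $T<\infty$. If $u\le v$ at $t=0$, then $u\le v$.*

*Proof.* For $0<\theta<1$ put $w(z,t)=\theta u(z,\theta^{-m}t)$, $t<\theta^mT$. This scaling preserves the inequality $S\ge F(r)$. It suffices to prove $w<v$ and let $\theta\to1$.

We have $w\le\theta v$ at $t=0$. Since $\varphi$ decreases in time, we also have $w\le\theta\varphi\le\theta v$ wherever $u(z,\theta^{-m}t)\le\varphi(z,\theta^{-m}t)$. Put $\delta=(1-\theta)\min_{t\le T}\varphi>0$. The open set $O=\{w-v>-\delta\}$ therefore misses $t=0$, and in $O$ all upper jets of $w$ satisfy $S\ge F(r)$.

Suppose that $w-v$ first reaches $0$ at time $t_0$. For small $\varepsilon>0$, the maximum of $w-v-\varepsilon/(t_0-t)$ over $t<t_0$ is attained at some $P\in O$. There $w-v$ has the upper jet
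$$\big(-\varepsilon(t_0-t)^{-2},\ (w-v)(P)\,I\big),$$
and both entries are strictly negative. Lemma 1 gives, in $O$, an upper jet $(S_1,r_1)$ of $w$ and a lower jet $(S_2,r_2)$ of $v$ with $S_1<S_2$ and $r_1\le r_2$. But then $S_1\ge F(r_1)\ge F(r_2)\ge S_2$, a contradiction. ∎

This proves uniqueness. For part (a) it now suffices to work on a finite time interval, since solutions on different intervals agree where both are defined.

## 3. A convex inequality that also holds on the obstacle

Fix $T<\infty$. Choose $a,\sigma>0$ so that, on $\mathbb S^n\times[0,T]$,
$$\varphi\ge3a,\qquad r[\varphi]\ge aI,\qquad r[u_0]\ge aI,\qquad -\varphi_t\ge\sigma,\qquad \sigma T\le a.$$
Let $\rho(t)=2a-\sigma t$. This is the support function of a small shrinking ball, and
$$a\le\rho\le\varphi-a. \tag{3}$$
Put $b=\alpha a/m<a$, and choose $R$ so large that
$$r[u_0]\le RI,\qquad m\,(b^{n-1}R)^{-\alpha}\le\sigma.$$

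**Lemma 3.** *There is a convex, nonincreasing, lower semicontinuous function $G$ on symmetric matrices, invariant under orthogonal conjugation, such that*
$$G\le F,\qquad G(aI)\le\sigma,\qquad G(r)=F(r)\ \text{ unless }\ bI<r<RI.$$

*Proof.* The tangent plane of $F$ at $Z>0$ is
$$\ell_Z(r)=F(Z)\big(m-\alpha\operatorname{tr}(Z^{-1}r)\big)\le F(r).$$
Let $G$ be the supremum of $\ell_Z$ over all $Z>0$ having an eigenvalue outside $(b,R)$. It has the stated structural properties, $G\le F$, and $G(Z)=F(Z)$ for these $Z$. If $r$ is not positive definite and $r_+$ is its positive part, then $G(r)\ge G(r_++\varepsilon I)=F(r_++\varepsilon I)\to\infty$ as $\varepsilon\to0$. So $G=F$ there too.

It remains to bound $\ell_Z(aI)$. If $Z$ has an eigenvalue $\le b$, then $\alpha a\operatorname{tr}Z^{-1}\ge m$, so $\ell_Z(aI)\le0$. Otherwise all eigenvalues exceed $b$ and one is at least $R$, so
$$\ell_Z(aI)\le mF(Z)\le m(b^{n-1}R)^{-\alpha}\le\sigma.\qquad∎$$

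Let $\mathcal G$ be the class of usc functions, on open subsets of space-time, all of whose upper jets satisfy $S\ge G(r)$. It is invariant under rotations of $\mathbb S^n$ and translations in time.

**Lemma 4.** *The class $\mathcal G$ is closed under finite convex combinations. On $\mathbb S^n\times(0,T)$ it contains $\rho$ and every subsolution $u\ge\varphi$.*

*Proof.* Let $(S,r)$ be an upper jet of $\theta f+(1-\theta)g$, where $f,g\in\mathcal G$ and $0<\theta<1$. Lemma 1, with the convexity and monotonicity of $G$, gives $G(r+\varepsilon I)\le S+\varepsilon$. Letting $\varepsilon\to0$ proves the first claim.

Upper jets of $\rho$ and of $\varphi$ satisfy $S\ge\sigma$ and $r\ge aI$, hence $G(r)\le G(aI)\le S$. Where $u=\varphi$, an upper jet of $u$ is an upper jet of $\varphi$. Where $u>\varphi$, it satisfies $S\ge F(r)\ge G(r)$. ∎

## 4. Existence and regularity: proof of (a)

Consider all subsolutions on $\mathbb S^n\times[0,T)$ that are at most $u_0$. One of them is the function equal to $u_0$ at $t=0$ and to $\varphi$ for $t>0$. Let $u$ be the usc envelope of their supremum. By the quoted fact on suprema and the lower semicontinuity of $F$, it is a subsolution. Thus
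$$u\ \textit{ is the largest subsolution with }\ u\le u_0. \tag{4}$$
Moreover $u\ge\varphi$ and $u(\cdot,0)=u_0$, and $u\in\mathcal G$ by Lemma 4. Put
$$A=\frac{b^{-n\alpha}}a,\qquad k=\sqrt{\frac{R+M}a},\qquad L=AM,\qquad \Lambda=(k^2+1)M,\qquad \lambda=L^{-1/\alpha}\Lambda^{1-n}.$$

### Step 1. The speed bound

All upper jets of $u$ have $S>0$, so $u$ is nonincreasing in time. Indeed, suppose $u(z_0,t_1)<u(z_0,t_2)$ with $t_1<t_2$. For small $\varepsilon$ and large $j$, the maximum of $u-j|z-z_0|^2-\varepsilon/(T-t)$ over $t\ge t_1$ is attained at some $t>t_1$. This gives an upper jet with $S<0$, which is impossible.

For the opposite bound, define
$$\tilde u(z,t)=\max_{0\le s\le t}\Big\{e^{-A(t-s)}u(z,s)+\big(1-e^{-A(t-s)}\big)\rho(t)\Big\}.$$
This function is usc, and $u\le\tilde u\le u_0$. We claim that it is a subsolution.

Let $\eta$ touch $\tilde u$ from above at $(z,t)$, with jet $(S,r)$, and let $s$ attain the maximum. If $s=t$, then $\eta$ also touches $u$, and the required condition is inherited from $u$. So assume $s<t$ and put $\theta=e^{-A(t-s)}$. Varying $t$ with $z$ and $s$ fixed, and using (3), we get
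$$S=A\big(\tilde u(z,t)-\rho(t)\big)+(1-\theta)\sigma\ \ge\ Aa=F(bI).$$
Hence $S\ge F(r)$ if $r\ge bI$. This covers the case $s=0$: there $\eta(\cdot,t)$ touches $\theta u_0+(1-\theta)\rho(t)$ from above, so $r\ge aI$.

In the remaining case, $s>0$ and $G(r)=F(r)$. Keeping $h=t-s$ fixed, we see that $\eta$ touches
$$\theta\,u(\cdot,\cdot-h)+(1-\theta)\rho$$
from above. This function is in $\mathcal G$ by Lemma 4, so $S\ge G(r)=F(r)$. The claim is proved.

By (4), $\tilde u=u$. In particular $u(\cdot,t)\ge e^{-A(t-s)}u(\cdot,s)$, and therefore
$$0\le u(\cdot,s)-u(\cdot,t)\le L(t-s)\qquad(0\le s\le t<T). \tag{5}$$

### Step 2. The time slices are convex

Every upper jet of $u$ satisfies $F(r)\le L$. Where $u>\varphi$, this follows from $F(r)\le S$ and (5). Where $u=\varphi$, it follows from $F(r)\le F(aI)\le L$.

The same bound holds on each slice $0<t_0<T$:
$$F(r[\zeta](z_0))\le L\quad\text{whenever $\zeta\in C^2$ touches $u(\cdot,t_0)$ from above at $z_0$.} \tag{6}$$
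To see this, maximize $u-\zeta-|z-z_0|^4-j(t-t_0)^2$ near $(z_0,t_0)$. As $j\to\infty$, the maximizers tend to $(z_0,t_0)$ and the values of $u$ there tend to $\zeta(z_0)$. This yields upper jets of $u$ whose matrices tend to $r[\zeta](z_0)$, and (6) follows by lower semicontinuity.

Now recall that a usc function $f$ on $\mathbb R^n$ is convex if all its upper test functions have nonnegative Hessian (cf. [1]). Otherwise, after affine changes, $f(\pm e_1)=0$ and $f>0$ somewhere on the segment between these points. For small $\varepsilon$ and large $j$, the function $f+\varepsilon x_1^2-j\sum_{i>1}x_i^2$ then has an interior maximum in $[-1,1]^n$, a contradiction.

By (6), this applies to $u(\cdot,t_0)$ on every affine hyperplane missing the origin. So $u(\cdot,t_0)$ is continuous, and it is convex on every line missing the origin, hence on every line. Thus it is a support function. Together with (5), this shows that $u$ is Lipschitz on $\mathbb S^n\times[0,T)$.

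### Step 3. The curvature bounds

Fix $d>0$. For $0\le s\le d$ let
$$p(s)=\frac{\sinh k(d-s)}{\sinh kd},\qquad q(s)=\frac{\sinh ks}{\sinh kd}.$$
These functions are nonnegative and solve $f''=k^2f$. Their sum is convex and equals $1$ at both ends, so $p+q\le1$. Define
$$\hat u(z,t)=\max_{B,\,s}\Big\{p(s)\,u(e^{-sB}z,t)+q(s)\,u(e^{(d-s)B}z,t)+\big(1-p(s)-q(s)\big)\rho(t)\Big\}, \tag{7}$$
where $0\le s\le d$ and $B$ ranges over skew-symmetric $(n+1)\times(n+1)$ matrices of operator norm at most $1$. Then $\hat u$ is continuous, each $\hat u(\cdot,t)$ is a support function, and $\hat u\ge u$ (take $s=0$).

Given $z,B,s$, put $\gamma(\tau)=e^{(\tau-s)B}z$. Then $|\gamma'|,|\gamma''|\le1$, so the chain rule gives, for $\zeta\in C^2$,
$$(\zeta\circ\gamma)''\le r[\zeta](\gamma',\gamma')+|D\zeta|. \tag{8}$$

*First, $\hat u\le u_0$.* By (8) and (3), the function $g=u_0\circ\gamma-\rho(t)$ satisfies $g''\le R+M=k^2a\le k^2g$. The maximum principle on $[0,d]$ gives $g(s)\ge p(s)g(0)+q(s)g(d)$. Since $u\le u_0$, the expression in braces in (7) is at most $u_0(z)$.

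*Second, $\hat u$ is a subsolution.* Let $\eta$ touch $\hat u$ from above at $(z,t)$, with jet $(S,r)$, and let $(B,s)$ attain the maximum. If $s\in\{0,d\}$, then $\eta$ also touches $u$ and we are done. Assume $0<s<d$.

With $B$ and $s$ fixed, the expression in braces belongs to $\mathcal G$ by Lemma 4, and $\eta$ touches it from above. Hence $S\ge G(r)$.

Next we move along $\gamma$, keeping its endpoints fixed. Put
$$f(\tau)=p(\tau)\big(u(\gamma(0),t)-\rho(t)\big)+q(\tau)\big(u(\gamma(d),t)-\rho(t)\big).$$
Using the parameters $(B,\tau)$ in (7) at the point $\gamma(\tau)$, we get $\eta(\gamma(\tau),t)\ge\rho(t)+f(\tau)$ for $\tau$ near $s$, with equality at $s$. So by (8) and (3),
$$r(\gamma',\gamma')+|D\eta|\ \ge\ f''(s)=k^2\big(\hat u(z,t)-\rho(t)\big)\ \ge\ k^2a=R+M.$$
The spatial gradient satisfies $|D\eta|\le M$, because $\hat u(\cdot,t)$ is $M$-Lipschitz. Thus $r$ has an eigenvalue at least $R$. Lemma 3 gives $F(r)=G(r)\le S$, as required.

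By (4), $\hat u=u$ for every $d>0$. Take $d=2s$ and discard the nonnegative last term in (7). For every unit-speed great circle $\gamma$, the function $w=u(\gamma(\cdot),t)$ then satisfies
$$w(\tau-s)+w(\tau+s)\le2\cosh(ks)\,w(\tau).$$
Subtract $2w(\tau)$, divide by $s^2$ and let $s\to0$. This gives $w''+w\le(k^2+1)w\le\Lambda$ in the sense of distributions. Equivalently, $\Lambda|x|-u(x,t)$ is convex on every two-dimensional subspace, and hence on $\mathbb R^{n+1}$. Since $u(\cdot,t)$ is also convex,
$$u(\cdot,t)\in C^{1,1}(\mathbb S^n),\qquad 0\le r[u]\le\Lambda I\ \text{ a.e.}$$

Let $t>0$. At a point where $u(\cdot,t)$ is twice differentiable, (6) gives $F(r[u]+\varepsilon I)\le L$ for every $\varepsilon>0$. So $\det r[u]\ge L^{-1/\alpha}$, and the upper bound on $r[u]$ yields $r[u]\ge\lambda I$ a.e. This says that $u(x,t)-\lambda|x|$ is convex, which extends to $t=0$ by continuity. We have proved (2).

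### Step 4. The function $u$ is a supersolution

This is the usual last step of Perron's method. Suppose that $\eta$ touches $u$ from below at $P=(z,t)$ with $S>F(r)$. Then $r>0$ and $\eta_t(P)<0$. Since $\eta\le u\le u_0$ at slightly earlier times, $\eta(P)<u_0(z)$.

Put $\eta_\delta=\eta+\delta-|\cdot-P|^4$. Choose a small closed ball $N$ about $P$, and then a small $\delta>0$. Then $\eta_\delta<u_0$ on $N$, its jets satisfy $S>F(r)$ on $N$, and $\eta_\delta<u$ near $\partial N$. Replacing $u$ by $\max(u,\eta_\delta)$ on $N$ gives a subsolution that is at most $u_0$ and exceeds $u$ at $P$. This contradicts (4).

Thus $u$ solves (1), and (a) is proved. ∎

## 5. Coincidence and optimality

*Proof of (b).* As in [8, Section 7], we compare with a ball that closes in on the obstacle. Fix $z_1\in\mathbb S^n$ and $t_1\ge T^*$. The function $R_0|x|-\varphi(x,t_1)$ is convex and homogeneous of degree one, so it has a supporting linear function $\langle y,x\rangle$ at $z_1$. That is,
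$$R_0-\langle y,z\rangle\ge\varphi(z,t_1)>0\quad\text{on }\mathbb S^n,$$
with equality in the first inequality at $z_1$. For $0\le t\le t_1$ put
$$v(z,t)=R_0-\langle y,z\rangle+M(1-t/t_1).$$
At $t=0$ we have $v\ge M\ge u_0\ge\varphi$, and at $t=t_1$ we have $v\ge\varphi$. Since $v-\varphi$ is concave in $t$, it follows that $v\ge\varphi$ throughout. Also
$$-v_t=M/t_1\le(M+R_0)^{-n\alpha}\le F(r[v]).$$
So $v$ is a supersolution. Lemma 2 and continuity give $u(z_1,t_1)\le v(z_1,t_1)=\varphi(z_1,t_1)$. Hence $u=\varphi$ for $t\ge T^*$.

For the global bounds, apply (a) with $T=T^*+1$. For $t\ge T^*$, use $c_0I\le r[\varphi]\le R_0I$ and $0<-\varphi_t\le-\varphi_t(\cdot,0)$. ∎

*Proof of (c).* Take $u_0\equiv1$ and $\varphi=(1+e^{-t})/4$. These data also satisfy all the hypotheses of [8]. Let $u=(1-mt)^{1/m}$ until this function meets $\varphi$, and let $u=\varphi$ afterwards.

Where $u>\varphi$ it solves the equation classically, so it is a subsolution. For a lower jet, $S$ is at most the left-hand speed of $u$, and $r\le uI$. Hence $S\le u^{-n\alpha}\le F(r)$, and $u$ is the solution. At the contact time its speed jumps from at least $1$ to at most $1/4$. ∎
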